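\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Cyclicity in the Fock space]{Cyclicity in the Fock space and the exact decay of optimal norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cyclicity, Fock space, free polynomials, optimal approximation.}
\subjclass[2020]{Primary: 47A16, 46L52. Secondary: 41A25, 14P10.}

\begin{abstract}
For a square matrix $F$ of polynomials in noncommuting variables, let $c_n(F)$ be the least value of $\|PF-I\|^2$ over all $P$ of degree at most $n$, in the $\ell^2$ norm of the coefficients. When $F$ is nonsingular in the open row ball but not in the closed one, we prove that $c_n(F)\sim Cn^{-\gamma}$ for a rational number $\gamma$. If $\ell$ irreducible factors of $F$ are singular on the boundary, then $2^{1-\ell}\le\gamma\le1$, and both bounds are attained. For scalar polynomials in one variable $\gamma$ always equals $1$. We show that in two variables every rational number in $(0,1]$ occurs.
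\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cyclicity in the Fock space}
Let $x=(x_1,\dots,x_d)$ be freely noncommuting variables. The \emph{Fock space} consists of the formal series $G=\sum_wG_w\,w$, indexed by the words in these letters, for which
\[\|G\|^2=\sum_w\tr(G_wG_w^*)<\infty.\]
The coefficients $G_w$ may be scalars, rows, or matrices of a fixed size. For $d=1$ and scalar coefficients this is the Hardy space $H^2$. Multiplication by a word, on either side, is an isometry, so multiplication by a fixed polynomial is bounded. We refer to \cite{AP95,DP99} for the theory of this space, and we write $G_r(x)=G(rx)$ for $r>0$.

A polynomial can be evaluated at a tuple $X=(X_1,\dots,X_d)$ of square matrices of any common size, by $G(X)=\sum_wG_w\otimes X^w$. Put $\|X\|=\|\sum_jX_jX_j^*\|^{1/2}$. The part of the unit disk is played by the \emph{row ball} $\{\|X\|<1\}$. By the Cauchy--Schwarz inequality, the operator norm of $G(X)$ satisfies
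\begin{equation}\label{homog}
\|G(X)\|\le\|G\|\,\|X\|^k\quad\text{if $G$ is homogeneous of degree $k$.}
\end{equation}
Summing over $k$ gives, for every polynomial $G$,
\begin{equation}\label{eval}
\bigl(1-\|X\|^2/r^2\bigr)\,\|G(X)\|^2\le\|G_r\|^2,\qquad \|X\|<r.
\end{equation}

A square matrix polynomial $F$ is \emph{cyclic} if $\|PF-I\|$ can be made arbitrarily small by choosing a polynomial $P$. We call $F$ \emph{stable} if $\det F(X)\ne0$ throughout the row ball. We call it \emph{critical} if it is stable and $\det F(X)=0$ for some $X$ with $\|X\|=1$. By \eqref{eval}, cyclic polynomials are stable. The converse was proved for scalar polynomials, and for rational functions in the Fock space, by Jury, Martin, and Shamovich \cite{JMS21}.

In one variable, B\'en\'eteau, Condori, Liaw, Seco, and Sola \cite{BCLSS15} measured how fast a cyclic function can be inverted. They solved the least squares problem for $1-z$ exactly, by a three-term recursion, and recognized the solution as a Riesz-type mean of the Taylor series of $1/(1-z)$. Such means, together with a device of taking powers, then gave the correct order for all polynomials. In $H^2$, the least value of $\|pf-1\|^2$ in degree $n$ is comparable to $1/n$ for every critical $f$, whatever the number and the multiplicities of its zeros.

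The noncommutative problem was introduced by Arora, Augat, Jury, and Sargent \cite{AAJS22}, whose paper is the closest to this one. They showed that for every stable $F$ the least value of $\|PF-I\|^2$ in degree $n$ is $O(n^{-p})$, for some $p>0$ depending on $F$. Their proof passes to a block triangular linearization and loses a power at each block. It leaves open the true order of decay, and in particular whether the rate $1/n$ survives in several variables. As far as we know, this has not been decided since.

\subsection{Plan of the paper}
Our aim is to determine the order of decay for every critical polynomial.

\begin{defn}
For a square matrix polynomial $F$ and $r\ge1$, put
\[c_n(F)=\min_{\deg P\le n}\|PF-I\|^2,\qquad \Delta_F(r)=\inf_P\|(PF-I)_r\|^2,\]
the infimum being over all polynomials $P$. A minimizer in the first problem is an \emph{optimal approximant} of order $n$, and $c_n(F)$ is the (squared) \emph{optimal norm}.
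\end{defn}

Critical polynomials are the ones of interest. If $F$ is not stable, then $c_n(F)$ stays away from $0$. If $F$ is nonsingular in the closed row ball, then the Taylor polynomials of $F^{-1}$ already give exponential decay.

In Section \ref{s-construct}, we carry over the idea of \cite{BCLSS15} and solve the least squares problem exactly. The three-term recursion becomes a recursion for Hermitian forms, and for linear $F$ the optimal approximants are Riesz-type means with matrix weights. In Section \ref{s-dilate}, we study the stationary version of the recursion, which computes $\Delta_F(r)$. Theorem \ref{t-delta} shows that $\Delta_F$ vanishes at $r=1$ to a rational order $\gamma(F)$, and that
\[2^{1-\ell}\le\gamma(F)\le1,\]
where $\ell$ is the number of critical irreducible factors of $F$. Section \ref{s-rate} contains our main result, Theorem \ref{t-main}: for every critical $F$,
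\[\lim_{n\to\infty}n^{\gamma(F)}c_n(F)\quad\text{exists and lies in }(0,\infty).\]

In Section \ref{s-examples}, we find out which exponents occur. The rate $1/n$ fails already for $(1-x_1)(1-x_2)$, where $\gamma=1/2$, and the bound $2^{1-\ell}$ is attained by $(1-x_1)\cdots(1-x_\ell)$. Theorem \ref{t-all} shows that every rational number in $(0,1]$ is the exponent of a scalar polynomial in two variables. Section \ref{s-open} lists some remaining questions.

Several of our tools are borrowed. The recursion is a Riccati equation of the kind familiar from linear-quadratic control, and we treat it by Krasnosel'ski\u{\i}'s method for monotone concave maps \cite{Kra64}. Comparing a finite horizon problem with a semialgebraic discounted one is the approach of Bewley and Kohlberg to stochastic games \cite{BK76}. Lemma \ref{l-implicit} adapts the implicit scheme of Crandall and Liggett \cite{CL71}. Repeated halving of an exponent is known for decomposable critical branching processes \cite{FN76} and for error bounds in linear matrix inequalities \cite{Stu00}.

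Throughout, $C$ and $c$ are positive constants which may depend on $F$, but not on $n$, $r$ or $\eta$. We write $A\asymp B$ if $cB\le A\le CB$.

\section{Construction of optimal approximants}\label{s-construct}

Replacing a stable $F$ by $F(0)^{-1}F$ changes neither $c_n(F)$ nor $\Delta_F$. We therefore assume that $F(0)=I$, and also that $\deg F\ge1$.

\subsection{Construction via a recursion}
The rows of $P$ can be optimized separately, so we work with row polynomials $p$. Define the backward shifts $\partial_j$ by $G=G(0)+\sum_jx_j\,\partial_jG$. If $u=p(0)$, then
\begin{equation}\label{split}
H-pF=\bigl(H(0)-u\bigr)+\sum_{j=1}^dx_j\bigl(\partial_jH-u\,\partial_jF-(\partial_jp)F\bigr),
\end{equation}
and the $d+1$ summands are mutually orthogonal.

Let $\mathcal V$ be the finite dimensional space of row polynomials of degree less than $\deg F$. By a \emph{form} we mean a positive semidefinite Hermitian form on $\mathcal V$. Its value at $H$ is written $Q[H]$, and forms are ordered by their values. Put $\tau(Q)=\sum_iQ[\mathbf e_i]$, where the $\mathbf e_i$ are the rows of $I$. For $\kappa\ge0$, define a form $R_\kappa(Q)$ by
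\[R_\kappa(Q)[H]=\min_u\Bigl\{|H(0)-u|^2+\kappa|u|^2+\sum_jQ[\partial_jH-u\,\partial_jF]\Bigr\},\]
where $u$ runs over the constant rows. This expression increases with $Q$ and with $\kappa$. Being an infimum, it commutes with decreasing limits in $Q$. Moreover,
\begin{equation}\label{subhom}
R_\kappa(\lambda Q)\le\lambda R_\kappa(Q)\quad(\lambda\ge1),\qquad R_\kappa(\lambda Q)\ge\lambda R_\kappa(Q)\quad(0\le\lambda\le1).
\end{equation}

We shall need two families of forms, each a squared distance to a linear subspace:
\begin{align*}
Q^\kappa_n[H]&=\min_{\deg p<n}\bigl\{\|H-pF\|^2+\kappa\|p\|^2\bigr\},\\
S(r,\kappa)[H]&=\inf_p\bigl\{\|(H-pF)_r\|^2+\kappa\|p_r\|^2\bigr\}.
\end{align*}
Here $Q_0^\kappa[H]=\|H\|^2$. We abbreviate $Q_n=Q_n^0$. These forms decrease with $n$, and
\[c_n(F)=\tau(Q_{n+1}),\qquad\Delta_F(r)=\tau(S(r,0)).\]

\begin{thm}\label{t-rec}
For $n\ge0$ and $\kappa\ge0$ we have $Q^\kappa_{n+1}=R_\kappa(Q^\kappa_n)$. For $r\ge1$, the form $S(r,\kappa)$ is the greatest solution of
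\begin{equation}\label{stationary}
S=R_\kappa(r^2S).
\end{equation}
In particular, it is a semialgebraic function of $(r,\kappa)$.
\end{thm}

\begin{proof}
In \eqref{split}, the row $u$ and the polynomials $\partial_jp$ can be chosen independently, and $\|p\|^2=|u|^2+\sum_j\|\partial_jp\|^2$. Minimizing first over the $\partial_jp$ gives the recursion. After dilation, the squared norm of each term beginning with $x_j$ acquires a factor $r^2$, and the same argument shows that $S(r,\kappa)$ satisfies \eqref{stationary}.

Let $S$ be any form satisfying \eqref{stationary}. Taking $u=0$ and using induction on $\deg H$, we get $S[H]\le\|H_r\|^2$. Taking $u=p(0)$ and using induction on $\deg p$, we then get
\[S[H]\le\|(H-pF)_r\|^2+\kappa\|p_r\|^2\]
for all $p$. Thus $S\le S(r,\kappa)$. Being the greatest solution of \eqref{stationary} is a first order condition on the real and imaginary parts of the entries of $S$. The last assertion therefore follows from the Tarski--Seidenberg theorem \cite[Chapter 2]{BCR98}.
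\end{proof}

We shall use the following standard consequence of the Newton--Puiseux theorem. A positive semialgebraic function of one variable $\eta>0$ is asymptotic to $a\eta^b$ as $\eta\to0$, with $a>0$ and $b$ rational. The same holds as $\eta\to\infty$.

\subsection{An explicit example: linear pencils}\label{s-pencil}
A \emph{pencil} is a polynomial $L=I-\sum_jA_jx_j$. For a pencil, $\mathcal V$ consists of constant rows, and forms are matrices, with $Q[v]=vQv^*$. Put
\[\Phi(Q)=\sum_jA_jQA_j^*.\]
The minimum defining $R_0(Q)[v]$ is attained at $u=v(I+\Phi(Q))^{-1}$, and
\begin{equation}\label{parallel}
R_0(Q)=\Phi(Q)\bigl(I+\Phi(Q)\bigr)^{-1}.
\end{equation}
Set $K_i=(I+\Phi(Q_i))^{-1}$. Unwinding the recursion, we find that the optimal approximant of order $n$ is
\[P_n=\sum_{k=0}^n\ \sum_{j_1,\dots,j_k}K_nA_{j_1}K_{n-1}A_{j_2}\cdots A_{j_k}K_{n-k}\;x_{j_1}\cdots x_{j_k}.\]
Without the factors $K_i$, this would be the Taylor polynomial of $L^{-1}$. So $P_n$ is a Riesz-type mean whose weights are matrices.

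For $L=1-x_1$ we get $Q_i=1/(i+1)$, and the weight of $x_1^k$ is $1-(k+1)/(n+2)$. These are the Ces\`aro means that govern the Hardy space case of \cite{BCLSS15}. The remainder is
\begin{equation}\label{cesaro}
1-P_nL=\frac{1}{n+2}\sum_{k=0}^{n+1}x_1^k.
\end{equation}

\section{Optimal norms for dilated polynomials}\label{s-dilate}

We begin by reducing to pencils, as in \cite{AAJS22}. Two polynomials $F$ and $G$ are \emph{stably associated} if $F\oplus I=U(G\oplus I)V$, where the identity blocks have suitable sizes and $U,V$ are polynomial matrices with polynomial inverses. In that case $F$ and $G$ are singular at the same points. Also,
\begin{equation}\label{assoc}
\Delta_F(r)\asymp\Delta_G(r),\qquad1\le r\le2.
\end{equation}
Indeed, $\Delta_{F\oplus I}=\Delta_F$, and if $F=UGV$, then $(V^{-1}PU^{-1})F-I=V^{-1}(PG-I)V$.

An irreducible element of the ring of polynomial matrices of a given size is called an \emph{atom}. Thus an atom is not invertible in this ring and is not a product of two noninvertible elements. We use two facts from factorization theory; see \cite[Chapters 3 and 5]{Coh06} and \cite{HKV18,HKMV21}.
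\begin{itemize}
\item A noninvertible $F$ with $F(0)=I$ is a finite product of atoms. These may be normalized to equal $I$ at the origin.
\item Such an atom is stably associated to a pencil whose coefficients have no nontrivial common invariant subspace.
\end{itemize}
All factors of a stable polynomial are stable, and a critical polynomial has at least one critical atomic factor.

\begin{lem}\label{l-normal}
Let $F$ be a product of stable atoms, exactly $\ell$ of which are critical. Then $F$ is stably associated to a pencil $L$ with block upper triangular coefficients, whose diagonal blocks $A^{(i)}_j$, $1\le i\le s$, satisfy
\begin{equation}\label{perron}
\sum_jA_j^{(i)}A_j^{(i)*}=\rho_iI,\qquad\sum_jA_j^{(i)*}W_iA_j^{(i)}=\rho_iW_i.
\end{equation}
Here $W_i$ is positive definite, $0\le\rho_i\le1$, and $\rho_i=1$ for exactly $\ell$ indices $i$.
\end{lem}

\begin{proof}
Suppose first that $F$ is an atom, and take an associated pencil without invariant subspaces. By the Perron--Frobenius theorem for positive maps \cite{EHK78}, the spectral radius $\rho$ of $\Phi$ is an eigenvalue with an eigenvector $Z\ge0$. The subspace $\{v:vZ=0\}$ is invariant under all $A_j$, so $Z$ is positive definite. Replacing $A_j$ by $Z^{-1/2}A_jZ^{1/2}$, we obtain the first equation in \eqref{perron}. The same argument for the adjoint of $\Phi$ gives the second.

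Applying \eqref{homog} to the powers of $\sum_jA_jx_j$, we see that
\begin{equation}\label{radius}
\text{the spectral radius of }\textstyle\sum_jA_j\otimes X_j\text{ is at most }\sqrt\rho\,\|X\|.
\end{equation}
On the other hand, $\sum_jA_j\otimes\overline{A_j}$ is the matrix of $\Phi$. So if $\rho>0$, the pencil is singular at $X=\overline A/\rho$, a point of norm $\rho^{-1/2}$. Hence $\rho\le1$, with equality exactly when $F$ is critical.

Now let $F=F'F''$, and suppose that $L'$ and $L''$ have been found for the two factors. By row and column operations, $F$ is stably associated to
\[\begin{pmatrix}F''&-I\\0&F'\end{pmatrix},\quad\text{and hence to}\quad\begin{pmatrix}L''&B\\0&L'\end{pmatrix}\]
for some polynomial $B$, once $L'$ and $L''$ are padded with identity blocks. A column operation replaces $B$ by $B-L''B(0)$, so we may assume that $B(0)=0$.

It remains to apply Higman's linearization trick. Consider a term $-a\,x_{j_1}\cdots x_{j_k}$ of an entry of $B$, with $k\ge2$. Delete it, and insert $k-1$ new indices between the two diagonal blocks, each with diagonal entry $1$. Put the entries $-ax_{j_1},-x_{j_2},\dots,-x_{j_k}$ along the path that leads from the row of the deleted term, through the new indices, to its column. The old matrix is the Schur complement of a unipotent block in the new one, so the two are stably associated. When all such terms have been treated, we have a triangular pencil whose additional diagonal blocks have $\rho_i=0$.
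\end{proof}

\begin{lem}\label{l-below}
Let $F$ and $s$ be as in Lemma \ref{l-normal}. For all $r>1$ close enough to $1$ and all row polynomials $p$,
\[\|p\|\le C(r-1)^{-s}\|pF_r\|.\]
\end{lem}

\begin{proof}
Stable association only changes the constant, so we may take $F=L$. By \eqref{perron}, right multiplication by $\sum_jA^{(i)}_jx_j$ is $\sqrt{\rho_i}$ times an isometry. For $r$ near $1$ we have $|1-r\sqrt{\rho_i}|\ge r-1$ for all $i$. Split $p=(p_1,\dots,p_s)$ according to the blocks. The $i$th block of $pL_r$ then gives
\[(r-1)\|p_i\|\le\|pL_r\|+C\sum_{k<i}\|p_k\|,\]
and the claim follows by induction on $i$.
\end{proof}

\begin{thm}\label{t-delta}
Let $F$ be critical, and suppose that $\ell$ of the factors in an atomic factorization of $F$ are critical. Then there are $a>0$ and a rational number $\gamma=\gamma(F)$ such that $\Delta_F(r)\sim a(r-1)^\gamma$ as $r\downarrow1$. Moreover, $2^{1-\ell}\le\gamma\le1$.
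\end{thm}

\begin{proof}
If $F(X)$ is singular, then $(PF-I)(X)$ has the eigenvalue $-1$ for every $P$. Hence \eqref{eval} gives
\begin{equation}\label{lower}
\Delta_F(r)\ge1-\|X\|^2/r^2,\qquad r>\|X\|.
\end{equation}
In particular, $\Delta_F(r)\ge1-r^{-2}$. As $\Delta_F$ is semialgebraic, $\gamma$ exists and is at most $1$.

For the other bound, \eqref{assoc} allows us to replace $F$ by the pencil $L$ of Lemma \ref{l-normal}. Put $\eta=r^2-1$, $S=S(r,0)$, and $Y=r^2\Phi(S)$. By \eqref{stationary} and \eqref{parallel}, $S=Y(I+Y)^{-1}$. Therefore
\begin{equation}\label{riccati}
r^2\Phi(S)=S+SY,\qquad SY=S^2+S^2Y\ge S^2.
\end{equation}
Let $S_i$ be the $i$th block row of $S$, let $S_{ii}$ be its diagonal block, and put $\sigma_i=\sum_{k>i}\|S_k\|$. Since the $A_j$ are upper triangular and $S$ is Hermitian,
\begin{align}
\Phi(S)_i&=\sum_jA_j^{(i)}S_iA_j^*+O(\sigma_i),\label{row}\\
\Phi(S)_{ii}&=\sum_jA_j^{(i)}S_{ii}A_j^{(i)*}+O(\sigma_i).\label{diag}
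\end{align}
We have $(S^2)_{ii}=S_iS_i^*$. Take the diagonal block of \eqref{riccati}, multiply by $W_i$, and take traces. By \eqref{diag} and \eqref{perron},
\[c\|S_i\|^2\le(r^2\rho_i-1)\tr(W_iS_{ii})+C\sigma_i\le C\eta\|S_i\|+C\sigma_i.\]
Consequently, for every $i$,
\begin{equation}\label{sqrt}
\|S_i\|\le C\bigl(\eta+\sigma_i^{1/2}\bigr).
\end{equation}
Since $\sigma_s=0$, this already shows that $S$ and $Y$ tend to $0$ with $\eta$.

If $\rho_i<1$, the square root can be avoided. By \eqref{riccati} and \eqref{row},
\[S_i-r^2\sum_jA_j^{(i)}S_iA_j^*=-S_iY+O(\sigma_i).\]
The linear map $N\mapsto\sum_jA_j^{(i)}NA_j^*$ is block triangular, with diagonal blocks $\sum_jA_j^{(i)}\otimes\overline{A_j^{(k)}}$. By \eqref{radius}, its spectral radius is at most $\sqrt{\rho_i}<1$. Hence $\|S_i\|\le C(\|S_i\|\|Y\|+\sigma_i)$ for small $\eta$. As $Y\to0$, we obtain
\begin{equation}\label{linear}
\|S_i\|\le C\sigma_i\quad\text{if }\rho_i<1.
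\end{equation}

Now let $i$ descend from $s$ to $1$. By \eqref{linear}, $S_i=0$ until we meet a block with $\rho_i=1$, and there \eqref{sqrt} gives $\|S_i\|\le C\eta$. Each of the other $\ell-1$ blocks with $\rho_i=1$ costs one square root, and the remaining blocks cost only a constant. Thus $\Delta_L(r)=\tr S\le C\eta^{2^{1-\ell}}$.
\end{proof}

\begin{rem}
By Theorem \ref{t-rec}, $\gamma(F)$ is the order of a Puiseux series determined by the explicit equation \eqref{stationary}. When the coefficients of $F$ are algebraic numbers, it can be computed by quantifier elimination.
\end{rem}

\section{Rate of decay of the optimal norms}\label{s-rate}

In this section $F$ is critical, $\gamma=\gamma(F)$, and $s$ is as in Lemma \ref{l-below}. We first find the order of $c_n(F)$, and then show that it has an asymptotic constant.

The forms $S(r,0)$ may be degenerate, so we use a regularized version. For $0<\eta\le1$, put
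\[\kappa(\eta)=\eta^{2s+2},\qquad T(\eta)=S\bigl(\sqrt{1+\eta},\,\kappa(\eta)\bigr).\]
From its definition, $T(\eta)$ is positive definite and increases with $\eta$. By Theorem \ref{t-rec}, it is semialgebraic in $\eta$, and
\begin{equation}\label{Teq}
T(\eta)=R_{\kappa(\eta)}\bigl((1+\eta)T(\eta)\bigr).
\end{equation}

The regularization has little effect. In computing $S(r,0)[\mathbf e_i]$ it suffices to use those $p$ with $\|p_rF_r\|\le2$, and for these Lemma \ref{l-below} gives $\|p_r\|\le C(r-1)^{-s}$. Hence, as $\eta\to0$,
\begin{equation}\label{Ttrace}
\tau(T(\eta))=\Delta_F\bigl(\sqrt{1+\eta}\bigr)+O(\eta^2)\asymp\eta^\gamma.
\end{equation}
Similarly, the minimizer $p$ for $Q_n[\mathbf e_i]$ has $\|pF\|\le1$. With $r=1+1/n$ we get $\|p\|\le\|p_r\|\le Cn^s\|(pF)_r\|\le Cn^s$. So for large $n$,
\begin{equation}\label{Qtrace}
\tau(Q_n^\kappa)\le\tau(Q_n)+C\kappa\,n^{2s}.
\end{equation}

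\begin{prop}\label{p-order}
We have $c_n(F)\asymp n^{-\gamma}$.
\end{prop}

The upper bound rests on the following lemma.

\begin{lem}[Comparison Lemma]\label{l-compare}
There is a constant $B$ such that $Q_n\le T(\eta)$ whenever $0<\eta\le1$ and $n\ge B/\eta$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{p-order}]
By the lemma and \eqref{Ttrace}, $c_n(F)\le\tau(T(B/n))\le Cn^{-\gamma}$ for $n\ge B$. Conversely, $\|G_r\|\le r^{\deg G}\|G\|$ for $r\ge1$. Applying this to $G=PF-I$, with $P$ optimal and $r=1+1/n$, we get $\Delta_F(1+1/n)\le Cc_n(F)$. Theorem \ref{t-delta} finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l-compare}]
We first show that there is a constant $D$ with
\begin{equation}\label{doubling}
T(2\eta)\le D\,T(\eta),\qquad0<\eta\le1/2.
\end{equation}
Identify forms with matrices by fixing a basis of $\mathcal V$. The function $\det T(\eta)$ is positive, increasing, and semialgebraic, so $\det T(2\eta)/\det T(\eta)$ is bounded by some $D$. This ratio is the product of the eigenvalues of $T(\eta)^{-1/2}T(2\eta)T(\eta)^{-1/2}$. All of them are at least $1$, so each is at most $D$, which proves \eqref{doubling}. We enlarge $D$ so that $Q_0\le D\,T(1)$, and we choose an integer $b\ge1$ with $2^b\ge D$.

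By \eqref{Teq}, \eqref{subhom}, and monotonicity, for every $\lambda>0$,
\[R_0(\lambda T(\eta))\le\max\Bigl\{1,\frac{\lambda}{1+\eta}\Bigr\}\,T(\eta).\]
So if $Q_n\le D\,T(\eta)$ and $(1+\eta)^k\ge D$, then $Q_{n+k}\le T(\eta)$. For $\eta=2^{-i}$ we may take $k=b2^i$. Alternating this step with \eqref{doubling}, we obtain
\[Q_{n_i}\le T(2^{-i}),\qquad n_i=b(1+2+\dots+2^i)<b2^{i+1}.\]
Given $\eta$, choose $i\ge0$ with $2^{-i}\le\eta<2^{1-i}$. Then $n_i<4b/\eta$, so $B=4b$ works.
\end{proof}

The forms $Q_n$ need not depend semialgebraically on $n$. To obtain a limit, we replace the $n$ steps of the recursion by a fixed number of implicit steps, each of which is semialgebraic.

Fix $\eta,\beta\in(0,1)$. Put $R=R_{\kappa(\eta)}$, $Y_0=T(\eta)$, and $Z_n=R^n(Y_0)$. By \eqref{Teq} and \eqref{subhom},
\begin{equation}\label{slow}
R(Y_0)\le Y_0\le(1+\eta)R(Y_0).
\end{equation}
For $j\ge1$, let $Y_j$ be the greatest form $Y\le Y_{j-1}$ satisfying
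\begin{equation}\label{implicit}
Y=R\bigl((1-\beta)Y+\beta Y_{j-1}\bigr).
\end{equation}
To see that it exists, assume that $R(Y_{j-1})\le Y_{j-1}$, and iterate the right side of \eqref{implicit} starting from $Y=Y_{j-1}$. The iterates decrease to a solution that dominates all other solutions below $Y_{j-1}$. This solution satisfies $R(Y_j)\le Y_j$, so the construction continues.

\begin{lem}\label{l-implicit}
Let $\pi(n,j)$ be the probability of at least $j$ successes in $n$ independent trials, each succeeding with probability $\beta$. Then, for all $n,j\ge0$,
\[\pi(n,j)\,Z_n\le Y_j\le\bigl(1+(1+\eta)^n\pi(n,j)\bigr)Z_n.\]
\end{lem}

\begin{proof}
For $j=0$, iterating \eqref{slow} with the help of \eqref{subhom} gives $Z_n\le Y_0\le(1+\eta)^nZ_n$. For $n=0$ and $j\ge1$, the claim is that $0\le Y_j\le Y_0$.

Suppose the claim holds for some $n$ and all $j$, and let $j\ge1$. Since
\[\pi(n+1,j)=(1-\beta)\pi(n,j)+\beta\pi(n,j-1),\]
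we have
\[\pi(n+1,j)Z_n\le(1-\beta)Y_j+\beta Y_{j-1}\le\bigl(1+(1+\eta)^n\pi(n+1,j)\bigr)Z_n.\]
Apply $R$, and use \eqref{implicit} and \eqref{subhom}. This gives the claim for $n+1$.
\end{proof}

\begin{thm}\label{t-main}
Let $F$ be a critical matrix polynomial in any number of noncommuting variables, and let $\gamma(F)\in[2^{1-\ell},1]$ be the rational number of Theorem \ref{t-delta}. Then there is a constant $C(F)\in(0,\infty)$ such that
\[c_n(F)\sim C(F)\,n^{-\gamma(F)},\qquad n\to\infty.\]
\end{thm}

\begin{proof}
Let $C_-$ and $C_+$ be the lower and upper limits of $n^\gamma\tau(Q_n)$. They are positive and finite by Proposition \ref{p-order}. We must show that $C_+\le C_-$.

Fix $\eps\in(0,1/2)$ and an integer $k$ so large that $\theta=8/(\eps^2k)<1$. For large real $\nu$, carry out the construction above with
\[\eta=\frac1{\eps\nu},\qquad\beta=\frac k\nu.\]
Each of $Y_0,\dots,Y_k$ is a semialgebraic function of $\nu$. Since $\gamma$ is rational, $\nu^\gamma\tau(Y_k)$ is semialgebraic too. It therefore has a limit $\Lambda\in[0,\infty]$ as $\nu\to\infty$.

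Put $n_\pm=\lfloor(1\pm\eps)\nu\rfloor$. The number of successes in $n_\pm$ trials has variance at most $2k$. For large $\nu$, its mean is at least $k+\eps k/2$ in the case of $n_+$, and at most $k-\eps k$ in the case of $n_-$. Chebyshev's inequality gives $\pi(n_+,k)\ge1-\theta$ and $\pi(n_-,k)\le\theta$. Also, $(1+\eta)^{n_-}\le e^{1/\eps}$. By Lemma \ref{l-implicit},
\begin{equation}\label{sandwich}
(1-\theta)\,\tau(Z_{n_+})\le\tau(Y_k)\le\bigl(1+e^{1/\eps}\theta\bigr)\,\tau(Z_{n_-}).
\end{equation}

We now compare $Z_{n_\pm}$ with the forms $Q_n$. By the Comparison Lemma, $Q_{\lceil B\eps\nu\rceil}\le Y_0$. Since $R_0\le R$, it follows that
\[Q_n\le Z_{n_+}\quad\text{for all }n\ge(1+\eps+B\eps)\nu+1.\]
In the other direction, the choice $p=0$ shows that $Y_0\le(1+\eta)^{\deg F}Q_0$. Hence $Z_{n_-}\le(1+\eta)^{\deg F}Q_{n_-}^{\kappa(\eta)}$, and \eqref{Qtrace} gives
\[\tau(Z_{n_-})\le(1+o(1))\,\tau(Q_{n_-})+O_\eps(\nu^{-2}).\]
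Multiply \eqref{sandwich} by $\nu^\gamma$. In the left inequality take $\nu=(n-1)/(1+\eps+B\eps)$, in the right one take $\nu=n/(1-\eps)$, and let $n\to\infty$. As $\gamma\le1$, we obtain
\[\frac{1-\theta}{(1+\eps+B\eps)^\gamma}\,C_+\le\Lambda\le\frac{1+e^{1/\eps}\theta}{(1-\eps)^\gamma}\,C_-.\]
Compare the outer terms, and let first $k\to\infty$ and then $\eps\to0$. This yields $C_+\le C_-$.
\end{proof}

\section{The exponents that occur}\label{s-examples}

All polynomials in this section are scalar, and $r=1+\eta$ with $\eta>0$ small. Setting a variable equal to $0$ is both a homomorphism and an orthogonal projection. So $\Delta_f$ does not change if we adjoin variables that do not appear in $f$. Our examples reduce to the following computation in $H^2$.

\begin{lem}\label{l-szego}
Fix finitely many points $\zeta_i\in\TT$ and integers $1\le k_i\le m_i$. Put $t_i(z)=1-r\overline{\zeta_i}z$ and $f_0=\prod_it_i^{m_i}$. Then, uniformly for $\kappa_i\in[0,1]$,
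\[\inf_{\phi\in\CC[z]}\Bigl\{\|1-\phi f_0\|^2+\sum_i\kappa_i\|\phi f_0/t_i^{k_i}\|^2\Bigr\}\asymp\eta+\sum_i\kappa_i^{1/(2k_i)}.\]
\end{lem}

\begin{proof}
All integrals are with respect to normalized arc length on $\TT$. The expression in braces equals $1-2\operatorname{Re}\phi(0)+\int|\phi|^2\omega$, where
\[\omega=|f_0|^2\Bigl(1+\sum_i\kappa_i|t_i|^{-2k_i}\Bigr).\]
By Szeg\H o's theorem, the infimum of $\int|\phi|^2\omega$ with $\phi(0)$ prescribed is $|\phi(0)|^2e^J$, where $J=\int\log\omega$. So our infimum is $1-e^{-J}$. This is comparable to $J$, because $J$ is positive and bounded.

By Jensen's formula, $\int\log|f_0|^2=2\sum_im_i\log r\asymp\eta$. The rest of $J$ lies between the maximum and the sum of the numbers $J_i=\int\log(1+\kappa_i|t_i|^{-2k_i})$. Since $|t_i(\zeta_ie^{i\vartheta})|\asymp\eta+|\vartheta|$ for $|\vartheta|\le\pi$, a change of scale gives $J_i\le C\kappa_i^{1/(2k_i)}$. If $\kappa_i^{1/(2k_i)}\ge\eta$, integration over $|\vartheta|\le\kappa_i^{1/(2k_i)}$ gives the reverse inequality. The lemma follows.
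\end{proof}

\subsection{Products of linear factors}

\begin{thm}\label{t-product}
Let $g$ be a critical polynomial in which the variable $y$ does not appear, and let $f=g\cdot(1-y)^m$ with $m\ge1$. Then $\gamma(f)=\gamma(g)/(2m)$. Consequently,
\[\gamma\bigl((1-x_1)^{m_1}(1-x_2)^{m_2}\cdots(1-x_k)^{m_k}\bigr)=\frac{1}{2^{k-1}m_2\cdots m_k}\]
for all positive integers $m_1,\dots,m_k$.
\end{thm}

\begin{proof}
Clearly $f$ is critical. Put $b=(1-ry)^m$ and $\delta=\Delta_g(r)\asymp\eta^{\gamma(g)}$. We claim that
\begin{equation}\label{append}
\Delta_f(r)\asymp\inf_{\phi\in\CC[y]}\bigl\{\|1-\phi b\|^2+\delta\|\phi\|^2\bigr\}.
\end{equation}

For the upper bound, choose $P_0$, not involving $y$, with $\|1-P_0g_r\|^2\le2\delta$. Dividing $P_0$ by $(P_0g_r)(0)$, which is close to $1$, we arrange that $E=1-P_0g_r$ satisfies $E(0)=0$ and $\|E\|^2\le C\delta$. Then
\[1-\phi P_0f_r=(1-\phi b)+\phi Eb.\]
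The two terms are orthogonal, and $\|\phi Eb\|=\|\phi\|\|E\|\|b\|$, since the words of $E$ are nonempty and do not contain $y$.

For the lower bound, take any $P$ and put $H=Pg_r$. Write $H=\phi(y)+\sum_ww\,\psi_w(y)$, where $w$ runs over the words that end in a letter other than $y$. The constant term of $\psi_wb$ is the coefficient $H_w$, so
\[\|1-Hb\|^2\ge\|1-\phi b\|^2+\sum_w|H_w|^2.\]
Fix $i\ge0$, and let $\phi_i$ be the coefficient of $y^i$ in $\phi$. The part of $H$ supported on the words $y^iw'$, with $w'$ not containing $y$, has the form $y^iP_ig_r$ for a polynomial $P_i$. The constant term of $P_ig_r$ is $\phi_i$. Hence the words $y^iw'$ with $w'$ nonempty contribute $\|\phi_i-P_ig_r\|^2\ge\delta|\phi_i|^2$ to the last sum. Summing over $i$ proves \eqref{append}.

By Lemma \ref{l-szego}, $\Delta_f(r)\asymp\eta+\delta^{1/(2m)}\asymp\eta^{\gamma(g)/(2m)}$. The same lemma with $\kappa_1=0$ gives $\gamma((1-x_1)^{m_1})=1$, and the formula follows by induction.
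\end{proof}

\begin{rem}
The polynomials $(1-x_1)^\ell$ and $(1-x_1)\cdots(1-x_\ell)$ show that both bounds in Theorem \ref{t-delta} are attained for every $\ell$. A scalar polynomial of degree $t$ has at most $t$ atomic factors. Hence every stable polynomial of degree $t\ge1$ satisfies $c_n=O(n^{-2^{1-t}})$, and this exponent cannot be improved.

The side on which we multiply also matters. Reversing all words preserves norms. So for $f=(1-x_1)(1-x_2)^m$, the least value of $\|Pf-1\|^2$ has order $n^{-1/(2m)}$, while that of $\|fP-1\|^2$ has order $n^{-1/2}$.
\end{rem}

\subsection{Every rational exponent}
We need one more estimate in $H^2$. It uses powers of the Ces\`aro remainder \eqref{cesaro}. Put
\[\zeta_1=1,\qquad\zeta_2=-1,\qquad\zeta_3=\sqrt{-1},\qquad t_i(x)=1-r\overline{\zeta_i}x,\]
and let $\mathcal E_i=\{1-\phi t_i:\phi\in\CC[x]\}$. This is the set of polynomials with $E(\zeta_i/r)=1$.

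\begin{lem}\label{l-peak}
Fix $i$ and $K$, and consider the products $h=t_1^{k_1}t_2^{k_2}t_3^{k_3}$ with $0\le k_1,k_2,k_3\le K$. Every $E\in\mathcal E_i$ satisfies $\|hE\|^2\ge c\,\eta^{2k_i+1}$. Moreover, there is $E\in\mathcal E_i$ with $|E|\le C$ on $\TT$ and $\|hE\|^2\le C\eta^{2k_i+1}$ for all these $h$.
\end{lem}

\begin{proof}
Form $h^\#$ from $h$ by replacing each $t_j$ with $r-\overline{\zeta_j}x$. Then $|h^\#|=|h|$ on $\TT$, so
\[\|hE\|^2=\|h^\#E\|^2\ge(1-r^{-2})\,|h^\#(\zeta_i/r)|^2\ge c\,\eta^{2k_i+1}.\]
For the second assertion, put $N=\lceil1/\eta\rceil$ and $G=N^{-1}\sum_{j<N}(r\overline{\zeta_i}x)^j$. Then $G(\zeta_i/r)=1$ and $\|G\|^2\le C\eta$. On $\TT$ we have $|G|\le C$ and $|t_iG|\le C\eta$. Hence $E=G^{K+1}$ has the required properties.
\end{proof}

\begin{thm}\label{t-all}
For every $d\ge2$, the exponents $\gamma(f)$ of the critical scalar polynomials in $d$ variables are exactly the rational numbers in $(0,1]$.
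\end{thm}

\begin{proof}
By Theorem \ref{t-delta} no other number occurs, and $\gamma(1-x_1)=1$. Let $1\le u<v$ be integers. We first construct a polynomial with exponent $u/v$ in three variables $x,y,z$. For a small constant $\eps>0$, define the following polynomials in $x$:
\[f_0=t_1^ut_2^{u+1}t_3^v,\qquad a_1=\eps r\,\frac{f_0}{t_2^u},\qquad a_2=\eps r\,\frac{f_0}{t_3^v},\qquad b_1=\frac{f_0}{t_1}.\]
Then put
\[b_2=\frac{f_0}{t_2}+\frac{a_1}{t_2}\,y\,b_1,\qquad f_r=f_0+a_1\,y\,b_1+a_2\,z\,b_2.\]
Let $f$ be the polynomial obtained for $r=1$. The notation is consistent: $f_r$ is the dilate of $f$.

Write $q(H)=\inf_P\|H-Pf_r\|^2$ and $\delta_i=q(b_i)<\infty$. Suppose that $H=h_0+h_1yb_1+h_2zb_2$ with $h_0,h_1,h_2\in\CC[x]$. We claim that
\begin{equation}\label{reduce}
q(H)=\inf_{\phi\in\CC[x]}\bigl\{\|h_0-\phi f_0\|^2+\delta_1\|h_1-\phi a_1\|^2+\delta_2\|h_2-\phi a_2\|^2\bigr\}.
\end{equation}
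Indeed, write $P=\phi(x)+\sum_kx^kyP_k+\sum_kx^kzP_k'$. Let $\alpha_k$ and $\alpha_k'$ be the coefficients of $h_1-\phi a_1$ and $h_2-\phi a_2$. Then
\[H-Pf_r=(h_0-\phi f_0)+\sum_kx^ky\,(\alpha_kb_1-P_kf_r)+\sum_kx^kz\,(\alpha'_kb_2-P'_kf_r).\]
All summands are mutually orthogonal. Minimizing over the $P_k$ and $P_k'$ gives \eqref{reduce}.

Apply \eqref{reduce} to $H=b_i$ and substitute $E=1-\phi t_i$. This gives
\begin{align*}
\delta_1&=\inf_{E\in\mathcal E_1}\Bigl\{\Bigl\|\frac{f_0}{t_1}E\Bigr\|^2+\delta_1\Bigl\|\frac{a_1}{t_1}(1-E)\Bigr\|^2+\delta_2\Bigl\|\frac{a_2}{t_1}(1-E)\Bigr\|^2\Bigr\},\\
\delta_2&=\inf_{E\in\mathcal E_2}\Bigl\{\Bigl\|\frac{f_0}{t_2}E\Bigr\|^2+\delta_1\Bigl\|\frac{a_1}{t_2}E\Bigr\|^2+\delta_2\Bigl\|\frac{a_2}{t_2}(1-E)\Bigr\|^2\Bigr\}.
\end{align*}
All the quotients here are polynomials, and $a_1/t_2=\eps r\,t_1^ut_3^v$. By Lemma \ref{l-peak}, with constants independent of $\eps$,
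\begin{align*}
c\,\eta^{2u-1}&\le\delta_1\le C\eta^{2u-1}+C\eps^2(\delta_1+\delta_2),\\
c\,\eps^2\eta\,\delta_1&\le\delta_2\le C\eta^{2u+1}+C\eps^2(\eta\,\delta_1+\delta_2).
\end{align*}
Fix $\eps$ with $C\eps^2\le1/4$. The upper bounds become $\delta_1\le C\eta^{2u-1}+\delta_2/3$ and $\delta_2\le C\eta^{2u+1}+\eta\delta_1/3$. We conclude that
\[\delta_1\asymp\eta^{2u-1},\qquad\delta_2\asymp\eta^{2u}.\]
Finally, \eqref{reduce} with $H=1$ and Lemma \ref{l-szego} give
\[\Delta_f(r)\asymp\eta+\delta_1^{1/(2u)}+\delta_2^{1/(2v)}\asymp\eta^{1-1/(2u)}+\eta^{u/v}\asymp\eta^{u/v},\]
because $u/v\le1-1/(u+1)\le1-1/(2u)$.

To pass to two variables, put $\tilde f=f(x_1^2,x_1x_2,x_2^2)$. Let $\mathcal W$ be the set of all concatenations of the three words $x_1^2$, $x_1x_2$, $x_2^2$, including the empty word. The substitution is an isometry onto the span of $\mathcal W$. If $w\notin\mathcal W$ and $w'\in\mathcal W$, then $ww'\notin\mathcal W$. So discarding the words of $P$ that lie outside $\mathcal W$ does not increase $\|(P\tilde f-1)_r\|$. It follows that
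\[\Delta_{\tilde f}(r)=\Delta_f(r^2)\asymp\eta^{u/v}.\]
This tends to $0$ with $\eta$, so $\tilde f$ is stable by \eqref{lower}. Since $\tilde f(1,0)=f(1,0,0)=0$, it is critical, and $\gamma(\tilde f)=u/v$.
\end{proof}

\section{Open questions}\label{s-open}

Theorem \ref{t-delta} identifies $\gamma(F)$ through an algebraic equation, and Theorem \ref{t-product} shows that it depends on the order of the factors of $F$. A more transparent description would be welcome.

\begin{prob}
Express $\gamma(F)$ and the constant $C(F)$ directly in terms of the atomic factors of $F$ and the extensions between them.
\end{prob}

The results of \cite{BCLSS15} cover the whole scale of Dirichlet-type spaces with $\alpha\le1$. The free analogues of these spaces carry the norms $\sum_w(|w|+1)^\alpha|G_w|^2$. Identity \eqref{split} still yields an exact recursion there. However, that recursion changes from one step to the next, and the argument of Section \ref{s-rate} does not apply to it.

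\begin{prob}
Determine the order of the optimal norms of a critical polynomial in these weighted Fock spaces when $\alpha\le1$ and $\alpha\neq0$.
\end{prob}

\end{document}
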